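\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\exo}{\mathrm{exo}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\hdf}{\widehat{\mathrm{df}}}
\newcommand{\hLoss}{\widehat{\mathrm{Loss}}}
\newcommand{\Hd}{\mathcal{H}^{n-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title[The bias of SURE for nonlinear least squares]{The bias of SURE and minimax loss estimation for nonlinear least squares}
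\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen and Sokol showed that the divergence of a least squares estimator over a closed set $K\subseteq\R^n$ underestimates the degrees of freedom by the Gaussian integral of a singular measure. We identify this measure for every $K$. It is surface measure on the set of data vectors with a non-unique fit, weighted by the distance between the fits. We show that Stein's unbiased risk estimate (SURE) is unbiased if and only if $K$ meets every closed ball in a connected set, and that otherwise no unbiased risk estimate exists. We then construct, from $O(\log n)$ refits, an estimate of the loss that is consistent uniformly over all closed sets and also applies to penalized estimators. For unit noise variance and every $q>3$ it attains the minimax rate in $L^q$, which we show to be $n(\log n/\sqrt n)^{1/q}$. For $q\le3$ our upper and lower bounds do not match.
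\end{abstract}

\maketitle

\section{Introduction}

The training error of a fitted model is too optimistic, and in a Gaussian model the optimism is measured by the effective degrees of freedom. When the fit is a Lipschitz function of the data, the lemma of \citet{Stein} shows that the divergence of the fit estimates this quantity without bias. That covers least squares over a convex set. It does not cover nonlinear regression or model search, where the fit can jump.

\citet{HS} treated least squares over an arbitrary closed set. They proved that the divergence is biased downwards, and they represented the bias by a singular measure. They left open when this measure has a density with respect to surface measure, whether the bias can be estimated or bounded, and what happens for penalized estimators.

Later work has addressed these questions under additional assumptions. \citet{Tib} computed the bias for subset selection with orthogonal predictors. \citet{MH} expressed it by boundary integrals for estimators that are locally Lipschitz on each of finitely many regions with controlled boundaries. \citet{Hansen} showed that the bias vanishes if the estimator has nonnegative divergence and is $C^1$ outside a closed set of zero surface measure. On the estimation side, \citet{BZ} bounded the difference between SURE and the loss for weakly differentiable estimators. For discontinuous estimators one can refit on perturbed data, as proposed by \citet{Breiman} and \citet{Ye}. \citet{Tian} proved consistency of such a method for sparse model selection. \citet{OLT} obtained, for any estimator, an unbiased estimate of the risk at an inflated noise level, and \citet{LPS} reduced its variance by antithetic perturbations. We know of no earlier error bound that holds uniformly over all closed sets at the actual noise level, and of no matching lower bound.

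We now fix the setup. Let $Y\sim\mathcal N(\xi,\sigma^2I_n)$, with density $\psi(\cdot\,;\xi,\sigma^2)$ and $\sigma^2$ known. For a nonempty closed set $K\subseteq\R^n$ put
$$d(y)=\min_{x\in K}\|y-x\|,\qquad \PR(y)=\argmin_{x\in K}\|y-x\|,$$
and let $\pr(y)\in\PR(y)$ be a Borel selection. The exoskeleton, $\exo(K)$, is the set of $y$ for which $\PR(y)$ has more than one point. We write
$$\Loss=\|\pr(Y)-\xi\|^2,\qquad \Risk=E(\Loss),$$
and
$$\df=\frac1{\sigma^2}\sum_{i=1}^n\mathrm{cov}(Y_i,\pr_i(Y)),\qquad \df_S=E(\nabla\cdot\pr(Y)),$$
where the divergence exists almost everywhere. Then
\begin{equation}\label{eq:risk}
\Risk=E\|Y-\pr(Y)\|^2-n\sigma^2+2\sigma^2\df,
\end{equation}
and SURE is the statistic $\|Y-\pr(Y)\|^2-n\sigma^2+2\sigma^2\nabla\cdot\pr(Y)$. Theorem 2 of \citet{HS} states that
\begin{equation}\label{eq:HS}
\df=\df_S+\int\psi(y;\xi,\sigma^2)\,\nu(\dd y)
\end{equation}
for a Radon measure $\nu$ that is singular with respect to Lebesgue measure.

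In Section \ref{sec:df} we give $\nu$ explicitly, with no assumption on $K$, and we characterize the sets for which it vanishes. The formula for $\nu$ rests on a regularity theorem for Hamilton--Jacobi equations due to \citet{BDR}, which also gives an extension to penalized estimators. In Section \ref{sec:loss} we ask what can be estimated when $\nu\neq0$. The risk cannot be estimated consistently in general, but the loss can, and Theorems \ref{thm:upper} and \ref{thm:lower} give the minimax rate in $L^q$ for $q>3$. Proofs are collected in Section \ref{sec:proofs}.

\section{The singular measure of the metric projection}\label{sec:df}

Let $\Hd$ denote the $(n-1)$-dimensional Hausdorff measure and $B(y,r)$ the closed ball with center $y$ and radius $r$.

\begin{theorem}\label{thm:formula}
For every nonempty closed set $K$, the measure $\nu$ is concentrated on $\exo(K)$, where it has density $\diam\PR(y)$ with respect to $\Hd$. That is,
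\begin{equation}\label{eq:main}
\df=\df_S+\int_{\exo(K)}\psi(y;\xi,\sigma^2)\,\diam\PR(y)\,\Hd(\dd y).
\end{equation}
For $\Hd$-almost all $y\in\exo(K)$ the set $\PR(y)$ has exactly two points.
\end{theorem}

The idea is as follows. The metric projection is the gradient of the convex function
\begin{equation}\label{eq:rho}
\rho(y)=\tfrac12\big(\|y\|^2-d(y)^2\big),
\end{equation}
and $\nu$ is the singular part of the distributional Laplacian $\Delta\rho$. In general such a singular part consists of jumps and of a diffuse Cantor part. The jumps give the integral in \eqref{eq:main}. The Cantor part is excluded because $d(y)^2/(2t)$ solves a Hamilton--Jacobi equation.

\begin{ex}
Let $K$ be the union of the two coordinate axes in $\R^2$. Then $\exo(K)$ consists of four half-lines, on which $\diam\PR(y)=\|y\|$. For $\xi=0$ and $\sigma=1$ the bias is
$$\frac{4}{2\pi}\int_0^\infty re^{-r^2/2}\,\dd r=\frac2\pi,$$
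in agreement with Example 1 of \citet{HS}.
\end{ex}

Convexity of $K$ is sufficient for SURE to be unbiased, but spheres show that it is not necessary. The exact condition is topological.

\begin{theorem}\label{thm:iff}
For a nonempty closed set $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] SURE is unbiased for some, equivalently for all, $(\xi,\sigma^2)$.
\item[(b)] For some $\sigma^2$ there is an estimator of $\Risk$ that is unbiased for all $\xi$ in a nonempty open subset of $\R^n$.
\item[(c)] $\Hd(\exo(K))=0$.
\item[(d)] $\PR(y)$ is connected for every $y$.
\item[(e)] No $y$ has exactly two nearest points in $K$.
\item[(f)] $K\cap B$ is connected or empty for every closed ball $B$.
\end{enumerate}
\end{theorem}

Condition (f) says that all sublevel sets of the least squares criterion are connected, whatever the data. So if a single data vector gives the criterion an isolated local minimum on $K$ that is not global, then SURE is biased at every $\xi$. The condition is very restrictive for smooth models.

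\begin{corollary}\label{cor:span}
Suppose that $K$ coincides near a point $x$ with a $p$-dimensional $C^2$ submanifold, with local parametrization $\zeta$ and $\zeta(0)=x$. If SURE is unbiased, then
$$K\subseteq x+\mathrm{span}\{\partial_k\zeta(0),\ \partial_k\partial_l\zeta(0)\mid 1\le k,l\le p\}.$$
In particular, SURE is biased if the affine hull of $K$ has dimension greater than $p(p+3)/2$.
\end{corollary}

\begin{ex}
The decay model $\zeta(\beta)=(e^{-\beta t_1},\dots,e^{-\beta t_n})$, with $\beta$ in a nondegenerate compact interval and $n\ge3$ distinct positive times, is a curve with affine hull $\R^n$. Hence $\df>\df_S$. For best subset selection, $K$ is a finite union of subspaces. Applying the corollary at a generic point of a maximal one shows that $\df>\df_S$ unless $K$ is itself a subspace.

The bound $p(p+3)/2$ is attained by $K=\{uu^T\mid u\in\R^{p+1},\|u\|=1\}$ in the space of symmetric matrices. Here $\PR(y)$ is the projective space of the top eigenspace of $y$, so (d) holds. The affine hull of $K$ consists of the matrices with trace one and has dimension $p(p+3)/2$.
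\end{ex}

We turn to penalized estimators. Let $J:\R^n\to[0,\infty]$ be lower semicontinuous and not identically infinite, and let $\lambda>0$. Redefine
\begin{equation}\label{eq:pen}
d(y)^2=\min_{x\in\R^n}\big\{\|y-x\|^2+2\lambda J(x)\big\},
\end{equation}
and let $\PR(y)$ be the set of minimizers. The quantities $\pr$, $\exo$, $\rho$, $\Loss$, $\df$ and $\df_S$ are then defined as before. The constrained estimator corresponds to $J=0$ on $K$ and $J=\infty$ elsewhere. A parametrized model $\zeta$ with penalty $\mathrm{Pen}$ corresponds to $J(x)=\inf\{\mathrm{Pen}(\beta)\mid\zeta(\beta)=x\}$. This function is lower semicontinuous if, for instance, $\zeta$ is continuous and $\mathrm{Pen}$ has compact sublevel sets.

\begin{theorem}\label{thm:pen}
For the penalized estimator, $\df\ge\df_S$ for all $\lambda$. There is an at most countable set of values of $\lambda$, depending only on $J$, outside which \eqref{eq:main} holds for all $(\xi,\sigma^2)$. This set can be taken empty if $J$ takes only the values $0$ and $\infty$, or if $J$ is positively homogeneous of some degree $k\ne2$.
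\end{theorem}

\begin{ex}
Exceptional values do occur. Let $n=1$, let $c:\R\to[0,1]$ be the Cantor function, and let $g^*$ be the convex conjugate of $g(y)=\int_0^yc$. Then $J(x)=g^*(x)+(1-x^2)/2$ is nonnegative, and finite exactly on $[0,1]$. For $\lambda=1$ we get $\PR(y)=\{c(y)\}$. The right hand side of \eqref{eq:main} is then zero, whereas $\df>0$.
\end{ex}

\section{Loss estimation for nonlinear least squares}\label{sec:loss}

We first bound the bias, and then show why the target of estimation should be the loss rather than the risk.

\begin{proposition}\label{prop:bound}
For every constrained or penalized estimator,
$$0\le\df-\df_S\le n+\sqrt{n\big(n+d(\xi)^2/\sigma^2\big)}.$$
Moreover, the supremum of $\df-\df_S$ over all closed sets $K$ and all $\xi\in K$ is $(2-o(1))n$ as $n\to\infty$.
\end{proposition}

\begin{ex}\label{ex:risk}
Let $\sigma=1$ and $K=\{0\}\cup\{x\mid\|x\|=2\sqrt n\}$, and suppose $\|\xi\|^2\le\sqrt n$. The loss is $(4+o(1))n$ if $\|Y\|^2>n$ and $o(n)$ otherwise. By the central limit theorem,
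$$\Risk=\big(4\Phi(\|\xi\|^2/\sqrt{2n})+o(1)\big)n.$$
For large $n$ the risks at $\xi=0$ and at $\|\xi\|^2=\sqrt n$ therefore differ by more than $n$.

We compare the two cases by the usual mixture argument \citep{IS}. If $\xi$ and $\xi'$ are independent and uniform on the sphere $\|\xi\|^2=\sqrt n$, then the $\chi^2$-divergence of the resulting law of $Y$ from $\mathcal N(0,I_n)$ is $Ee^{\langle\xi,\xi'\rangle}-1\le e^{1/2}-1$. The total variation distance is thus below $1/2$. Consequently, every estimator of $\Risk$ is off by at least $n/2$ with probability at least $1/4$ at one of these values of $\xi$.
\end{ex}

The loss, which SURE can also be regarded as estimating \citep{Johnstone}, behaves better. Let $n\ge2$, and let $\omega\sim\mathcal N(0,I_n)$ be independent of $Y$. For $0<t\le1$ put $\alpha=(1+t)^2-1$ and
$$\hdf_t=\frac{\rho(Y+\sigma\sqrt\alpha\,\omega)+\rho(Y-\sigma\sqrt\alpha\,\omega)-2\rho(Y)}{2\sigma^2t}.$$
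By \eqref{eq:rho} this requires only the optimal value of the criterion at two perturbed data vectors. Its average over $\omega$ is a kernel smoothing of the measure $\Delta\rho$ around $Y$, so it accounts for $\nu$ as well as for the divergence. With $\mathcal T=\{2^{-j}\mid j=0,\dots,\lfloor\log_2n\rfloor\}$ we define
$$\hdf=\min_{t\in\mathcal T}\bigg\{\hdf_t+240\Big(\sqrt n+\frac{d(Y)}\sigma\Big)\sqrt{\frac{\log n}t}\bigg\}$$
and
$$\hLoss=\|Y-\pr(Y)\|^2-n\sigma^2+2\sigma^2\hdf.$$
The reason for the minimum is that convexity of $\rho$ makes the systematic error of $\hdf_t$ nonnegative. With high probability each term is then an upper bound on the same quantity, and the smallest term is the best one.

Below, $c$ and $C$ are positive absolute constants, $C_q$ depends only on $q$, and $\|X\|_{L^q}=(E|X|^q)^{1/q}$.

\begin{theorem}\label{thm:upper}
Consider any constrained or penalized estimator and any $\xi\in\R^n$, and put $\Lambda=\sqrt n+d(\xi)/\sigma$. For $0<x\le\sqrt n$,
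\begin{equation}\label{eq:tail}
P\big(|\hLoss-\Loss|\ge\sigma^2\Lambda x\big)\le\frac{Cn\log n}{x^3}.
\end{equation}
Moreover, $\|\hLoss-\Loss\|_{L^q}\le C_q\sigma^2\Lambda\,r_q(n)$, where
$$r_q(n)=\begin{cases}(n\log n)^{1/3}&\text{for }1\le q<3,\\ n^{1/3}(\log n)^{2/3}&\text{for }q=3,\\ \sqrt n\,(\log n/\sqrt n)^{1/q}&\text{for }q>3.\end{cases}$$
\end{theorem}

For $\xi\in K$ the root mean squared error is thus at most $C\sigma^2n^{5/6}(\log n)^{1/3}$, whereas by Proposition \ref{prop:bound} the bias of SURE can be almost $4\sigma^2n$. An error of size $\sigma^2n/8$ has probability at most $C\log n/\sqrt n$. No method can improve the order of this probability.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ there is a finite set $K\subseteq\R^n$ such that every estimator $T$, randomized or not, satisfies
$$\max_{\xi\in K}P\big(|T-\Loss|\ge\sigma^2n/8\big)\ge\frac{c\log n}{\sqrt n}.$$
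\end{theorem}

Together with Markov's inequality, the two theorems give the minimax rate. In the following statement $K$ ranges over the nonempty closed sets, and $T$ may depend on $K$.

\begin{corollary}\label{cor:minimax}
For every fixed $q>3$, as $n\to\infty$,
$$\sup_K\,\inf_T\,\sup_{\xi\in K}\|T-\Loss\|_{L^q}\asymp\sigma^2n\Big(\frac{\log n}{\sqrt n}\Big)^{1/q},$$
and $\hLoss$ attains this rate for all $q>3$ simultaneously.
\end{corollary}

These are worst case bounds. When the loss is much smaller than $\sigma^2n$, so is the error. Let $\hLoss_t$ be defined as $\hLoss$, but with $\hdf_t$ in place of $\hdf$.

\begin{proposition}\label{prop:small}
Consider a closed set $K$ and any $\xi\in\R^n$, and put $M=\|\Loss\|_{L^2}/\sigma^2$. For $0<t\le1/(3\sqrt n)$,
$$E|\hLoss_t-\Loss|\le C\sigma^2\big(\sqrt n+\sqrt{M/t}+t\sqrt n\,M\big).$$
\end{proposition}

If $M/\sqrt n\to\infty$, then any $t$ with $1/M\ll t\ll1/\sqrt n$ gives an error of smaller order than $\sigma^2M$.

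\section{Proofs}\label{sec:proofs}

We work with the general definition \eqref{eq:pen} unless a set $K$ is mentioned.

\subsection{The singular measure}

The first lemma carries the argument of \citet{HS} over to penalized estimators.

\begin{lemma}\label{lem:basic}
The function $d$ is $1$-Lipschitz, and $\|y-x\|\le d(y)$ for $x\in\PR(y)$. The map $\PR$ has nonempty compact values and a closed graph. The function $\rho$ is convex with $\partial\rho(y)=\conv\PR(y)$. Finally,
\begin{equation}\label{eq:lap}
\df=\int\psi(y;\xi,\sigma^2)\,\Delta\rho(\dd y),
\end{equation}
and the absolutely continuous part of the positive measure $\Delta\rho$ has density $\nabla\cdot\pr\ge0$.
\end{lemma}

\begin{proof}
The function $d$ is an infimum of the $1$-Lipschitz functions $y\mapsto(\|y-x\|^2+2\lambda J(x))^{1/2}$. The claims on $\PR$ follow from $J\ge0$, lower semicontinuity of $J$ and continuity of $d$. Since
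$$\rho(y)=\max_x\big\{\langle y,x\rangle-\|x\|^2/2-\lambda J(x)\big\},$$
$\rho$ is convex and $\PR(y)\subseteq\partial\rho(y)$. In particular, $\PR(y)=\{\nabla\rho(y)\}$ wherever $\rho$ is differentiable. By Theorem 25.6 in \citet{Rock}, $\partial\rho(y)$ is the convex hull of the limits of gradients at points tending to $y$. These limits lie in $\PR(y)$ because the graph is closed. Hence $\partial\rho(y)=\conv\PR(y)$.

The distributional Hessian of a convex function is a positive semidefinite matrix measure, and its absolutely continuous part is given by the almost everywhere derivative of the gradient \citep[Sections 6.3--6.4]{EG}. Let $\chi$ be a smooth, compactly supported, radially nonincreasing function that equals $1$ near $0$, and put $\chi_R(y)=\chi(y/R)$. Then
$$\int\chi_R\psi\,\dd(\Delta\rho)=-\int\langle\pr,\nabla(\chi_R\psi)\rangle\,\dd y.$$
Let $R\to\infty$. Monotone convergence applies on the left, and dominated convergence applies on the right because $\pr$ grows at most linearly. This gives \eqref{eq:lap}.
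\end{proof}

Thus $\nabla\rho$ is of locally bounded variation. We recall the structure of such maps from Sections 3.6--3.9 in \citet{AFP}. For a map $f$ of locally bounded variation, consider the rescaled maps $z\mapsto f(y+rz)$ as $r\downarrow0$. Let $\Sigma$ be the set of $y$ where they do not converge in $L^1_{\rm loc}$ to a constant. Let $\Gamma\subseteq\Sigma$ be the set of $y$ where they converge to a function equal to $f^+$ on a half-space $\{\langle z,\eta\rangle>0\}$ and to $f^-\ne f^+$ on its complement, with $\|\eta\|=1$. The Federer--Vol'pert theorem states that $\Hd(\Sigma\setminus\Gamma)=0$. The singular part of $Df$ is the sum of the jump part $(f^+-f^-)\eta^T\,\Hd|_\Gamma$ and a remainder, which is called the Cantor part.

\begin{lemma}\label{lem:jump}
The trace of the jump part of $D\nabla\rho$ is $\diam\PR(y)\,\Hd|_{\exo}$. For $\Hd$-almost all $y\in\exo$ the set $\partial\rho(y)$ is a line segment.
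\end{lemma}

\begin{proof}
Fix $y$. The convex functions $z\mapsto(\rho(y+rz)-\rho(y))/r$ converge to the support function $h$ of $\partial\rho(y)$. Their gradients $\nabla\rho(y+rz)$ are locally bounded and converge almost everywhere to $\nabla h(z)$ \citep[Theorems 23.4 and 24.5]{Rock}. They therefore converge in $L^1_{\rm loc}$.

If $\nabla h\in\{a,b\}$ almost everywhere, then $h(z)\le\max\{\langle a,z\rangle,\langle b,z\rangle\}$ for all $z$, and so $\partial\rho(y)\subseteq[a,b]$. Conversely, if $\partial\rho(y)=[a,b]$, then $\nabla h=b$ on $\{\langle z,b-a\rangle>0\}$ and $\nabla h=a$ on the opposite half-space. Hence $\Sigma=\exo$, and $\Gamma$ is the set where $\partial\rho(y)$ is a nondegenerate segment $[a,b]$. On $\Gamma$ we have $\eta=(b-a)/\|b-a\|$, and
$$\langle f^+-f^-,\eta\rangle=\|b-a\|=\diam\PR(y).$$
Both claims now follow from the Federer--Vol'pert theorem.
\end{proof}

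The Cantor part is handled by Theorem 1.1 of \citet{BDR}, which we state for the quadratic Hamiltonian.

\begin{theorem}[Bianchini, De Lellis and Robyr]\label{thm:BDR}
Let $u$ be a bounded, uniformly continuous viscosity solution of $\partial_tu+\frac12\|\nabla_yu\|^2=0$ on an open subset of $\R\times\R^n$. Then for all but countably many $t$ the derivative of $\nabla_yu(t,\cdot)$ has no Cantor part.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:pen}]
Lemma \ref{lem:basic} gives $\df\ge\df_S$. By Lemmas \ref{lem:basic} and \ref{lem:jump}, formula \eqref{eq:main} holds whenever $D\nabla\rho$ has no Cantor part. Write $\rho_\lambda$ to show the dependence on $\lambda$. Then $\rho_\lambda(y)=\|y\|^2/2-\lambda u(\lambda,y)$, where
$$u(t,y)=\min_xu_x(t,y),\qquad u_x(t,y)=J(x)+\frac{\|y-x\|^2}{2t}.$$
This is the Hopf--Lax formula. The minimizers are locally bounded, so $u$ is locally Lipschitz on $(0,\infty)\times\R^n$.

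We check that $u$ is a viscosity solution. Let $\varphi$ be smooth. If $u-\varphi$ has a local minimum at $(t,y)$, then so has $u_x-\varphi$ for a minimizer $x$ at $(t,y)$. Since $u_x$ is a classical solution, $\varphi$ satisfies the equation at $(t,y)$. If $u-\varphi$ has a local maximum at $(t,y)$, we use that
$$u(t,y)\le u(t-h,y-hw)+h\|w\|^2/2$$
for $0<h<t$ and $w\in\R^n$, which follows from convexity of $\|\cdot\|^2$. Taking $w=\nabla_y\varphi(t,y)$ and letting $h\downarrow0$ gives $\partial_t\varphi+\frac12\|\nabla_y\varphi\|^2\le0$ at $(t,y)$.

Apply Theorem \ref{thm:BDR} on the sets $(1/j,j)\times\{\|y\|<j\}$ for $j=2,3,\dots$. It follows that $D\nabla\rho_\lambda$ has no Cantor part for all but countably many $\lambda$. If $J$ takes only the values $0$ and $\infty$, then $\rho_\lambda$ does not depend on $\lambda$. If $J$ is homogeneous of degree $k\ne2$, then $\rho_\lambda(ay)=a^2\rho_{\lambda a^{k-2}}(y)$ for $a>0$, so all the $\rho_\lambda$ are rescalings of each other. In both cases either every $\lambda$ is exceptional or none is, and therefore none is.

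Finally, for a closed set $K$ the set $\PR(y)$ lies on a sphere. If its convex hull is a nondegenerate segment, it has exactly two points. Lemma \ref{lem:jump} thus gives the last claim of Theorem \ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The integrand in \eqref{eq:main} is strictly positive, so (a) and (c) are equivalent, and they imply (b).

(b)$\Rightarrow$(c). By \eqref{eq:risk} there is an estimator $g(Y)$ of $\df$ that is unbiased on an open set $O$. By \eqref{eq:lap}, the signed measure $\mu=g\,\dd y-\Delta\rho$ satisfies $\int\psi(\cdot\,;\xi,\sigma^2)\,\dd\mu=0$ for $\xi\in O$, with absolute convergence. For fixed $\xi_0\in O$, the finite signed measure $\psi(\cdot\,;\xi_0,\sigma^2)\mu$ then has a Laplace transform that vanishes near the origin. Hence $\mu=0$, so $\nu=0$, and (c) follows from Theorem \ref{thm:formula}.

(c)$\Rightarrow$(d). Suppose that $\PR(y_0)$ is disconnected. Being compact, it is covered by two disjoint open sets $U_1$ and $U_2$ that both meet it. The map $\PR$ is locally bounded with closed graph. So there is an open ball $V$ around $y_0$ on which $\PR(y)\subseteq U_1\cup U_2$, and the disjoint sets
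$$V_i=\{y\in V\mid\PR(y)\subseteq U_i\}$$
are open. They are nonempty, because $\PR(y)=\{x\}$ when $x\in\PR(y_0)$ and $y$ lies on the open segment from $y_0$ to $x$. Every point of $V\setminus(V_1\cup V_2)$ belongs to $\exo(K)$.

Choose $z_i\in V_i$. For every sufficiently small $h$ orthogonal to $z_2-z_1$, the segment $[z_1+h,z_2+h]$ runs within $V$ from $V_1$ to $V_2$, and so it meets $\exo(K)$. The orthogonal projection of $\exo(K)$ along $z_2-z_1$ therefore contains an $(n-1)$-dimensional ball, whence $\Hd(\exo(K))>0$.

The implication (d)$\Rightarrow$(e) is clear, and (e)$\Rightarrow$(c) follows from the last claim of Theorem \ref{thm:formula}. Since $\PR(y)=K\cap B(y,d(y))$, (f) implies (d).

(d)$\Rightarrow$(f). Suppose that $K\cap B(y_0,r)$ is the disjoint union of nonempty compact sets $A_1$ and $A_2$, labeled so that $\dist(y_0,A_1)\le\dist(y_0,A_2)$. Choose $a\in A_2$. For $y\in[y_0,a]$ we have $B(y,\|y-a\|)\subseteq B(y_0,r)$, and hence $\PR(y)\subseteq A_1\cup A_2$. By the intermediate value theorem, some $y\in[y_0,a]$ is equidistant from $A_1$ and $A_2$. Then $\PR(y)$ meets both sets and is disconnected.
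\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:span}]
Let $w$ be a unit vector orthogonal to the span, so that $\langle w,\zeta(\beta)-x\rangle=o(\|\beta\|^2)$. For fixed $\tau\in\R$ and small $\beta\ne0$,
$$\|x+\tau w-\zeta(\beta)\|^2-\tau^2=\|\zeta(\beta)-x\|^2-2\tau\langle w,\zeta(\beta)-x\rangle>0,$$
because $D\zeta(0)$ is injective. So $x$ is an isolated point of $K\cap B(x+\tau w,|\tau|)$, and by (f) it is the only point. Thus every $x'\in K$ satisfies $\|x'-x\|^2\ge2\tau\langle w,x'-x\rangle$ for all $\tau\in\R$. This forces $\langle w,x'-x\rangle=0$.
\end{proof}

\subsection{Upper bounds}

By rescaling we assume from now on that $\sigma=1$, and we write $Y=\xi+\eps$.

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Inserting $x=\pr(\xi)$ in \eqref{eq:pen} gives $Ed(Y)^2\le n+d(\xi)^2$. By the Cauchy--Schwarz inequality,
$$\df=n-E\langle\eps,Y-\pr(Y)\rangle\le n+\sqrt{n(n+d(\xi)^2)}.$$
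Since $\df_S\ge0$, this proves the bound, which equals $2n$ for $\xi\in K$.

For sharpness, take $\xi=0$ and $R=2\sqrt n-2n^{1/4}$. Let $K$ consist of $0$ and a finite $1$-net of the sphere of radius $R$. Then $\df_S=0$, and $\langle Y,\pr(Y)\rangle\ge0$ always. On the event $\|Y\|>(R+1)/2$, whose probability tends to $1$, the fit lies in the net and $\langle Y,\pr(Y)\rangle\ge(R-1)\|Y\|$. Hence $\df\ge(2-o(1))n$.
\end{proof}

Introduce the functions
$$F(z)=\rho(\xi+z)-\langle\xi,z\rangle,\qquad v(z)=\pr(\xi+z)-\xi,\qquad D(z)=\langle z,v(z)\rangle.$$
Then $F$ is convex, $v(z)\in\partial F(z)$, and by Lemma \ref{lem:basic}
\begin{equation}\label{eq:v}
\|v(z)\|\le2\|z\|+d(\xi).
\end{equation}
We abbreviate $D(\eps)$ by $D$. Expanding the square gives
\begin{equation}\label{eq:err}
\hLoss-\Loss=\|\eps\|^2-n+2(\hdf-D),
\end{equation}
and likewise for $\hLoss_t$. Put $s=1+t=\sqrt{1+\alpha}$. Linear terms cancel in the second difference that defines $\hdf_t$, so
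$$\hdf_t=D+G_t+N_t,$$
where
$$G_t=\frac{F(s\eps)-F(\eps)}t-D,\qquad N_t=\frac{F(\eps+\sqrt\alpha\,\omega)+F(\eps-\sqrt\alpha\,\omega)-2F(s\eps)}{2t}.$$
Convexity of $F$ along the ray through $\eps$ gives
\begin{equation}\label{eq:G}
0\le G_t\le\langle\eps,v(s\eps)-v(\eps)\rangle\le\|\eps\|\big(6\|\eps\|+2d(\xi)\big).
\end{equation}

\begin{lemma}\label{lem:N}
For $q\ge1$ and $0<t\le1$,
$$\|N_t\|_{L^q}\le2\sqrt{3q/t}\,\big(E\|v(s\eps)\|^q\big)^{1/q}.$$
\end{lemma}

\begin{proof}
We use the Maurey--Pisier rotation \citep{Pisier}. Let $\eps_u=\eps\cos u+\omega\sin u$ and $\theta=\arctan\sqrt\alpha$, so that $s\eps_\theta=\eps+\sqrt\alpha\,\omega$. For each $u$, the vectors $\eps_u$ and $\eps_u'=\dd\eps_u/\dd u$ are independent and standard normal. Since $F$ is locally Lipschitz with gradient $v$ almost everywhere, almost surely
$$F(\eps+\sqrt\alpha\,\omega)-F(s\eps)=s\int_0^\theta\langle v(s\eps_u),\eps_u'\rangle\,\dd u.$$
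Given $\eps_u$, the integrand is centered normal with standard deviation $\|v(s\eps_u)\|$. A standard normal variable has $L^q$-norm at most $\sqrt q$, and $s\theta\le2\sqrt{3t}$. Apply Minkowski's inequality, and argue in the same way with $-\omega$ in place of $\omega$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $0<t\le1/(3\sqrt n)$. If $g(\eps)$ is square integrable with standard deviation $\mathrm{sd}(g(\eps))$, then
\begin{equation}\label{eq:chi}
|Eg(s\eps)-Eg(\eps)|\le5t\sqrt n\;\mathrm{sd}(g(\eps)).
\end{equation}
Moreover, $EG_t\le5t\sqrt n\;\mathrm{sd}(D)$. For all $0<t\le1$ we have $EG_t\le C\Lambda nt$.
\end{lemma}

\begin{proof}
The left hand side of \eqref{eq:chi} is the absolute covariance of $g(\eps)$ with the likelihood ratio of $\mathcal N(0,s^2I_n)$ to $\mathcal N(0,I_n)$. Since $\alpha\le3t\le1/\sqrt n$ and $n\ge2$, the variance of this ratio is
$$(1-\alpha^2)^{-n/2}-1\le e^{n\alpha^2}-1\le2n\alpha^2\le25nt^2.$$
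This proves \eqref{eq:chi}. Monotonicity of $\partial F$ gives $D(z)\ge\langle z,v(0)\rangle$, so $ED(s\eps)\ge0$. By \eqref{eq:G},
$$EG_t\le s^{-1}ED(s\eps)-ED\le ED(s\eps)-ED,$$
and the second claim follows from \eqref{eq:chi}. By \eqref{eq:v}, $\mathrm{sd}(D)\le C\Lambda\sqrt n$, which gives the last claim for $t\le1/(3\sqrt n)$. For larger $t$, \eqref{eq:G} gives $EG_t\le6\Lambda\sqrt n\le18\Lambda nt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $q_0=2\log n$, which lies in $[1,n]$. We have $(E\|\eps\|^{q})^{1/q}\le\sqrt{n+q}$ for $q\ge1$, so \eqref{eq:v} gives $(E\|v(s\eps)\|^{q_0})^{1/q_0}\le6\Lambda$. By Lemma \ref{lem:N},
$$e\|N_t\|_{L^{q_0}}\le80\Lambda\sqrt{\log n/t}.$$
By Markov's inequality, $|N_t|$ exceeds the right hand side with probability at most $e^{-q_0}=n^{-2}$. Hence the event
$$\Omega=\big\{\|\eps\|\le2\sqrt n\big\}\cap\big\{|N_t|\le80\Lambda\sqrt{\log n/t}\ \text{ for all }t\in\mathcal T\big\}$$
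satisfies $P(\Omega^c)\le C/n$. Since $d$ is $1$-Lipschitz, $\Lambda/3\le\sqrt n+d(Y)\le3\Lambda$ on $\Omega$. As $G_t\ge0$, it follows that on $\Omega$
\begin{equation}\label{eq:oracle}
0\le\hdf-D\le\min_{t\in\mathcal T}\big\{G_t+800\Lambda\sqrt{\log n/t}\big\}.
\end{equation}
Taking $t=1$ and using \eqref{eq:G} shows that $\hdf-D\le C_0\Lambda\sqrt n$ on $\Omega$, for an absolute constant $C_0\ge1$.

We claim that for $0<x\le C_0\sqrt n$,
\begin{equation}\label{eq:claim}
P\big(\Omega\cap\{\hdf-D\ge\Lambda x\}\big)\le Cn\log n/x^3.
\end{equation}
Put $t_0=1600^2\log n/x^2$. If $t_0>1$, the right hand side exceeds $1$ for a suitable $C$. Otherwise, let $t$ be the smallest element of $\mathcal T$ with $t\ge t_0$. Then $t\le\max\{2t_0,2/n\}\le C\log n/x^2$. By \eqref{eq:oracle}, the event in \eqref{eq:claim} implies $G_t\ge\Lambda x/2$. By Lemma \ref{lem:G} and Markov's inequality this has probability at most $Cnt/x$, which proves the claim.

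Now \eqref{eq:tail} follows from \eqref{eq:err}, from \eqref{eq:claim} with $x/4$ in place of $x$, from $P(\Omega^c)\le C/n$, and from Chebyshev's bound $P(|\|\eps\|^2-n|\ge\Lambda x/2)\le8/x^2$.

For the moments, integration of \eqref{eq:claim} gives
$$E\big(|\hdf-D|^q1_\Omega\big)\le\Lambda^q\int_0^{C_0\sqrt n}qx^{q-1}\min\Big\{1,\frac{Cn\log n}{x^3}\Big\}\dd x\le C_q\Lambda^qr_q(n)^q.$$
By convexity of $\rho$ we have $\hdf\ge0$, and $\hdf$ is at most the term with $t=1$ in its definition. So \eqref{eq:v}, \eqref{eq:G} and Lemma \ref{lem:N} give $\|\hdf-D\|_{L^{2q}}\le C_q\Lambda\sqrt n$. By the Cauchy--Schwarz inequality,
$$E\big(|\hdf-D|^q1_{\Omega^c}\big)\le C_q\Lambda^qn^{(q-1)/2}\le C_q\Lambda^qr_q(n)^q.$$
The remaining term $\|\eps\|^2-n$ in \eqref{eq:err} has $L^q$-norm at most $C_q\sqrt n\le C_q\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
For a metric projection, \eqref{eq:rho} gives
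$$D=F(\eps)+\Loss/2-\|\xi\|^2/2.$$
The Gaussian Poincar\'e inequality gives $\mathrm{var}\,F(\eps)\le E\|v(\eps)\|^2\le M$. Hence $\mathrm{sd}(D)\le\sqrt M+M/2$, and by Lemma \ref{lem:G},
$$EG_t\le C\big(\sqrt M+t\sqrt n\,M\big).$$
Applying \eqref{eq:chi} to $g=\|v\|^2$ gives $E\|v(s\eps)\|^2\le3M$. So $E|N_t|\le C\sqrt{M/t}$ by Lemma \ref{lem:N} with $q=2$. Insert these bounds in \eqref{eq:err}.
\end{proof}

\subsection{The lower bound}

We take $K$ to be a random code whose rate equals the capacity of the Gaussian channel. The loss is then either zero or of order $n$, so to estimate it we must decide whether the fit is correct. The proof shows that with probability of order $\log n/\sqrt n$ the fit is correct while the data suggest that it is not.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m=\lceil2^{n/2}\rceil$. Let $X_1,\dots,X_m$ be independent $\mathcal N(0,I_n)$ vectors, and put $K=\{X_1,\dots,X_m\}$. Let $\xi=X_I$, with $I$ uniform and independent of the $X_j$. Define
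$$w_j=\exp\big(\|Y\|^2/4-\|Y-X_j\|^2/2\big).$$
The fit is the point with the largest weight $w_j$. Given $X=(X_1,\dots,X_m)$ and $Y$, the event $\mathcal C=\{\pr(Y)=\xi\}$ has probability $W=\max_jw_j/\sum_jw_j$.

\emph{Reduction to a testing problem.} Let $A=\{T<n/8\}$. We have $|T-\Loss|\ge n/8$ on $A^c\cap\mathcal C$, and also on $A\cap\{\Loss\ge n/4\}$. Since $A$ is conditionally independent of $\mathcal C$ given $(X,Y)$, every $T$ satisfies
\begin{equation}\label{eq:bayes}
P\big(|T-\Loss|\ge n/8\mid X\big)\ge E\big(\min\{W,1-W\}\mid X\big)-P(0<\Loss<n/4\mid X).
\end{equation}
The right hand side does not involve $T$. It suffices to show that its mean is at least $c\log n/\sqrt n$, for then some realization of $X$ gives the required set. By a union bound and the Chernoff bound,
$$P(0<\Loss<n/4)\le(m-1)P(\chi^2_n<n/8)\le(e/4)^{n/2}.$$
Furthermore,
$$E\min\{W,1-W\}\ge E\big(W1_{\{W\le1/2\}}\big)=P(\mathcal C\cap\{W\le1/2\}).$$
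It remains to bound the last probability from below. By symmetry we may condition on $I=1$.

\emph{The weight of the true point.} We also condition on $Y=y$, where $|\|y\|^2-2n|\le\sqrt n$. Since $Y\sim\mathcal N(0,2I_n)$, this set of $y$ has probability bounded away from zero for large $n$. Given $Y=y$, the $X_j$ are independent, with $X_1\sim\mathcal N(y/2,I_n/2)$ and $X_j\sim\mathcal N(0,I_n)$ for $j\ge2$. Writing $X_1=y/2+Z/\sqrt2$ with $Z$ standard normal, we get
$$V:=\log w_1=\frac{\|y\|^2}8+\frac{\langle y,Z\rangle}{\sqrt8}-\frac{\|Z\|^2}4.$$
This variable has mean $(\|y\|^2-2n)/8\in[-\sqrt n/8,\sqrt n/8]$ and variance $(\|y\|^2+n)/8\sim3n/8$. After rotating $y$ to have equal coordinates, $V$ is a sum of $n$ i.i.d.\ terms with bounded third moments. Put $b=\frac14\log n$. For large $n$, uniformly in $y$, the Berry--Esseen theorem gives
\begin{gather}
\sup_xP(x\le V\le x+1)\le C/\sqrt n,\qquad P(V<-b)\ge0.4,\label{eq:BE1}\\
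P(-b\le V\le-2)\ge c\log n/\sqrt n.\label{eq:BE2}
\end{gather}

\emph{The other weights.} The density of the conditional law of $X_1$ with respect to that of $X_2$ is $x\mapsto2^{n/2}\exp(\|y\|^2/4-\|y-x\|^2/2)$. Hence
$$Eg(w_2)=2^{-n/2}E\big(e^{-V}g(e^V)\big)$$
for every Borel function $g\ge0$. A union bound and \eqref{eq:BE1} give
$$P\Big(\max_{j\ge2}w_j\ge e^{-b}\Big)\le E\big(e^{-V}1_{\{V\ge-b\}}\big)\le\frac C{\sqrt n}\sum_{k\ge0}e^{b-k}\le Cn^{-1/4}.$$
For large $n$, the sum $S=\sum_{j\ge2}w_j1_{\{w_j<e^{-b}\}}$ satisfies
$$ES=(m-1)2^{-n/2}P(V<-b)\in[1/3,1],\qquad\mathrm{var}(S)\le e^{-b}ES\le n^{-1/4}.$$
By Chebyshev's inequality, the event
$$\Big\{\max_{j\ge2}w_j<e^{-b}\Big\}\cap\{S\ge1/4\}$$
has probability tending to $1$, uniformly in $y$. It is conditionally independent of the event in \eqref{eq:BE2}. When both occur, $w_1$ is the largest weight and $w_1\le e^{-2}<S$, so $\mathcal C$ occurs and $W\le1/2$. Integrating over $y$ gives $P(\mathcal C\cap\{W\le1/2\})\ge c\log n/\sqrt n$.
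\end{proof}

\section{Discussion}

Theorem \ref{thm:formula} shows that the bias of SURE comes entirely from jumps between two competing fits, however irregular $K$ is. For the piecewise Lipschitz projections treated by \citet{MH} it agrees with their formula. What removes the regularity assumption is the theorem of \citet{BDR}. Their Corollary 1.2 already excludes a Cantor part for the distance function on the complement of $K$, and \citet{MM} had done so for sufficiently smooth $K$. Our part in Theorems \ref{thm:formula} and \ref{thm:pen} is the application of this result to degrees of freedom.

The topological conditions in Theorem \ref{thm:iff} are classical. In approximation theory, (d) and (f) are called $P$-connectedness and $B$-connectedness, and implications between them are surveyed by \citet{Vlasov}. Condition (f) is also a one-sided form of the spherical two-piece property of \citet{Banchoff}, and the dimension count in Corollary \ref{cor:span} is the one used by \citet{Kuiper} for tight immersions. As far as we know, the connection between these conditions and unbiased risk estimation is new.

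The statistic $\hdf_t$ is a version of the perturbation estimates of \citet{Breiman} and \citet{Ye} that uses optimal values instead of fits, with an antithetic pair as in \citet{LPS}. The change of measure in Lemma \ref{lem:G} is of the kind used in the bias analysis of \citet{OLT}, and the choice of $t$ is a one-sided variant of the method of \citet{Lepski}. The additional ingredient is convexity along rays. It turns a bound on the expected bias into a bound on the realized error, and this is what allows us to reach the loss of the unperturbed estimator. The lower bound uses Shannon's random coding. The bound on the largest competing weight is the estimate behind the $\frac12\log n$ term in finite blocklength coding, see \citet{PPV}.

We have not determined the minimax rate for $q\le3$. For $q=3$ the bounds differ by a factor $(\log n)^{1/3}$. For $q=2$ and $\sigma=1$ they place the rate between $n^{3/4}(\log n)^{1/2}$ and $n^{5/6}(\log n)^{1/3}$, and closing this gap is the main remaining problem. We have also made no attempt to optimize constants. The value $240$ serves the proof and is too conservative for practical use. Finally, all results assume that $\sigma^2$ is known and that the criterion is minimized globally.

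\begin{thebibliography}{99}

\bibitem[Ambrosio et al.(2000)]{AFP} Ambrosio, L., Fusco, N. and Pallara, D. (2000). \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press.

\bibitem[Banchoff(1970)]{Banchoff} Banchoff, T. F. (1970). The spherical two-piece property and tight surfaces in spheres. \emph{J. Differential Geom.} 4, 193--205.

\bibitem[Bellec and Zhang(2021)]{BZ} Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 1864--1903.

\bibitem[Bianchini et al.(2011)]{BDR} Bianchini, S., De Lellis, C. and Robyr, R. (2011). SBV regularity for Hamilton--Jacobi equations in $\R^n$. \emph{Arch. Ration. Mech. Anal.} 200, 1003--1021.

\bibitem[Breiman(1992)]{Breiman} Breiman, L. (1992). The little bootstrap and other methods for dimensionality selection in regression: X-fixed prediction error. \emph{J. Amer. Statist. Assoc.} 87, 738--754.

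\bibitem[Evans and Gariepy(1992)]{EG} Evans, L. C. and Gariepy, R. F. (1992). \emph{Measure Theory and Fine Properties of Functions}. CRC Press.

\bibitem[Hansen(2018)]{Hansen} Hansen, N. R. (2018). A comment on Stein's unbiased risk estimate for reduced rank estimators. \emph{Statist. Probab. Lett.} 135, 76--82.

\bibitem[Hansen and Sokol(2014)]{HS} Hansen, N. R. and Sokol, A. (2014). Degrees of freedom for nonlinear least squares estimation. arXiv:1402.2997.

\bibitem[Ingster and Suslina(2003)]{IS} Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem[Johnstone(1988)]{Johnstone} Johnstone, I. (1988). On inadmissibility of some unbiased estimates of loss. In \emph{Statistical Decision Theory and Related Topics IV}, Vol. 1, 361--379. Springer.

\bibitem[Kuiper(1970)]{Kuiper} Kuiper, N. H. (1970). Minimal total absolute curvature for immersions. \emph{Invent. Math.} 10, 209--238.

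\bibitem[Lepski(1990)]{Lepski} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

\bibitem[Liu et al.(2024)]{LPS} Liu, S., Panigrahi, S. and Soloff, J. A. (2024). Cross-validation with antithetic Gaussian randomization. arXiv:2412.14423.

\bibitem[Mantegazza and Mennucci(2003)]{MM} Mantegazza, C. and Mennucci, A. C. (2003). Hamilton--Jacobi equations and distance functions on Riemannian manifolds. \emph{Appl. Math. Optim.} 47, 1--25.

\bibitem[Mikkelsen and Hansen(2018)]{MH} Mikkelsen, F. R. and Hansen, N. R. (2018). Degrees of freedom for piecewise Lipschitz estimators. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 819--841.

\bibitem[Oliveira et al.(2021)]{OLT} Oliveira, N. L., Lei, J. and Tibshirani, R. J. (2021). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.

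\bibitem[Pisier(1986)]{Pisier} Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer.

\bibitem[Polyanskiy et al.(2010)]{PPV} Polyanskiy, Y., Poor, H. V. and Verd\'u, S. (2010). Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory} 56, 2307--2359.

\bibitem[Rockafellar(1970)]{Rock} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Stein(1981)]{Stein} Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9, 1135--1151.

\bibitem[Tian(2020)]{Tian} Tian, X. (2020). Prediction error after model search. \emph{Ann. Statist.} 48, 763--784.

\bibitem[Tibshirani(2015)]{Tib} Tibshirani, R. J. (2015). Degrees of freedom and model search. \emph{Statist. Sinica} 25, 1265--1296.

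\bibitem[Vlasov(1973)]{Vlasov} Vlasov, L. P. (1973). Approximative properties of sets in normed linear spaces. \emph{Russian Math. Surveys} 28(6), 1--66.

\bibitem[Ye(1998)]{Ye} Ye, J. (1998). On measuring and correcting the effects of data mining and model selection. \emph{J. Amer. Statist. Assoc.} 93, 120--131.

\end{thebibliography}

\end{document}
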